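\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\form}{\mathfrak a}
\DeclareMathOperator{\essinf}{essinf}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of blow--up]{A short proof of blow--up for the wave equation with hyperbolic dynamical boundary conditions, nonlinear damping and sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vitillaro's blow--up theorems for negative energy solutions of
$$
\begin{cases}
u_{tt}-\Delta u+P(x,u_t)=f(x,u) &\text{in $(0,\infty)\times\Omega$,}\\
u=0 &\text{on $(0,\infty)\times\Gamma_0$,}\\
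u_{tt}+\partial_\nu u-\Delta_\Gamma u+Q(x,u_t)=g(x,u) &\text{on $(0,\infty)\times\Gamma_1$,}
\end{cases}
$$
with nonlinear damping terms $P$, $Q$ and power sources $f$, $g$. Instead of building the usual perturbed energy functional, we test the equation with $u$, average in time and apply H\"older's inequality. One argument covers both the problem with an interior source and the problem with two sources. We also allow a linear boundary source, and obtain a full limit at the blow--up time in every dimension. More general sources are covered below an explicit energy level, and an example shows that this restriction is needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The problem and the literature}
This note concerns finite time blow--up for the initial and boundary value problem
\begin{equation}\label{problem}
\begin{cases}
u_{tt}-\Delta u+P(x,u_t)=f(x,u) &\text{in $(0,\infty)\times\Omega$,}\\
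u=0 &\text{on $(0,\infty)\times\Gamma_0$,}\\
u_{tt}+\partial_\nu u-\Delta_\Gamma u+Q(x,u_t)=g(x,u) &\text{on $(0,\infty)\times\Gamma_1$,}\\
u(0)=u_0,\quad u_t(0)=u_1 &\text{in $\overline\Omega$.}
\end{cases}
\end{equation}
The set $\Omega\subset\R^N$, $N\ge2$, is bounded, open and of class $C^1$, with outward normal $\nu$. Its boundary $\Gamma$ carries the surface measure $\sigma$, the Riemannian gradient $\nabla_\Gamma$ and the Laplace--Beltrami operator $\Delta_\Gamma$. It is the disjoint union of a possibly empty set $\Gamma_0$ and a nonempty relatively open set $\Gamma_1$, with $\sigma(\overline\Gamma_0\cap\overline\Gamma_1)=0$. The terms $P$ and $Q$ dissipate energy, and they compete with the sources $f$ and $g$. For $N=2$ one may think of a membrane whose free edge has its own mass and tension; see \cite{goldstein,V}.

For linear damping, blow--up in problems of this kind follows from Levine's concavity method \cite{levine}. For nonlinear damping the standard tool, due to Georgiev and Todorova \cite{GT} and developed by Levine and Serrin \cite{LS}, is the perturbed energy functional
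\begin{equation}\label{GT}
(-\E)^{1-k}+\omega\int u\,u_t ,
\end{equation}
where $\E$ is the energy. One differentiates it and splits the damping terms by Young's inequality with a weight $\varepsilon$. The parameters $k$, $\varepsilon$ and $\omega$ are then adjusted until \eqref{GT} satisfies a superlinear differential inequality.

For first order boundary conditions, this method was applied to an interior source of exponent $p$ and a boundary damping of exponent $\mu$ in \cite{stable}. Bociu and Lasiecka \cite{BL} reached the range $\mu<1+p/2$ by interpolation in Besov spaces. Fiscella and Vitillaro \cite{FV}, following \cite{FLZ}, replaced the interpolation by an elementary trace inequality. Theirs is the simplest treatment of that range known to us, and it still relies on \eqref{GT}. The functional remains in use in recent work such as \cite{kaabi}.

Vitillaro developed the existence theory for \eqref{problem} in \cite{V1,V2} and proved blow--up with nonlinear damping in \cite{V}. Our purpose is to prove the main theorems of \cite{V} without the functional \eqref{GT}.

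\subsection{The model problems}
Those theorems concern the nonlinearities
\begin{equation}\label{model}
\begin{aligned}
P(x,v)&=\alpha\bigl(a|v|^{\widetilde m-2}v+|v|^{m-2}v\bigr), &\qquad f(x,u)&=\gamma|u|^{p-2}u,\\
Q(x,v)&=\beta\bigl(b|v|^{\widetilde\mu-2}v+|v|^{\mu-2}v\bigr), & g(x,u)&=\delta|u|^{q-2}u,
\end{aligned}
\end{equation}
where $\gamma>0$, $a,b,\alpha,\beta,\delta\ge0$, $1<\widetilde m\le m$, $1<\widetilde\mu\le\mu$ and $p,q\ge2$. We give the value $2$ to the exponents of an absent term. Thus $\widetilde m=m=2$ if $\alpha=0$, $\widetilde\mu=\mu=2$ if $\beta=0$, and $q=2$ if $\delta=0$.

Put $\overline m=\max\{2,m\}$ and $\overline\mu=\max\{2,\mu\}$, and let $\rho'$ be the H\"older conjugate of an exponent $\rho$. The Sobolev exponents of $H^1(\Omega)$ and $H^1(\Gamma)$ are $r_\Omega=2N/(N-2)$ and $r_\Gamma=2(N-1)/(N-3)$, each read as $\infty$ when its denominator is not positive. Weak solutions are defined under the growth restrictions
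\begin{equation}\label{growth}
p\le 1+r_\Omega/\overline m',\qquad q\le 1+r_\Gamma/\overline\mu'.
\end{equation}

We write $\|\cdot\|_\rho$ and $\|\cdot\|_{\rho,\Gamma_1}$ for the norms of $L^\rho(\Omega)$ and $L^\rho(\Gamma_1)$. The phase space is $\HH=H^1\times H^0$, where
\begin{gather*}
H^0=L^2(\Omega)\times L^2(\Gamma_1),\\
H^1=\{u\in H^1(\Omega):\ u_{|\Gamma}\in H^1(\Gamma),\ u_{|\Gamma}=0\text{ a.e. on }\Gamma_0\}.
\end{gather*}
We embed $H^1$ in $H^0$ by $u\mapsto(u,u_{|\Gamma_1})$ and set
$$
\form(u,w)=\int_\Omega\nabla u\cdot\nabla w+\int_{\Gamma_1}\nabla_\Gamma u\cdot\nabla_\Gamma w,\qquad
\|u\|_{H^1}^2=\form(u,u)+\|u\|_2^2 .
$$
By the trace theorem this norm is equivalent to that of $H^1(\Omega)\times H^1(\Gamma)$. With $F(x,u)=\int_0^uf(x,s)\,ds$ and $G(x,u)=\int_0^ug(x,s)\,ds$, the energy is
$$
\E(u,v)=\tfrac12\|v\|_{H^0}^2+\tfrac12\form(u,u)-\int_\Omega F(\cdot,u)-\int_{\Gamma_1}G(\cdot,u).
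$$
Finally, $u'$ is the time derivative of $u$ in $H^0$, $U=(u,u')$ and $U_0=(u_0,u_1)$.

\subsection{Known results}
With our convention on absent terms, Theorem~1.3 of \cite{V} (where $\delta=0$) and Theorem~1.4 of \cite{V} (where $\delta>0$) can be stated together.\footnote{Statements of \cite{V} are numbered as in its arXiv version.} Assume \eqref{model}, \eqref{growth},
\begin{equation}\label{range}
\overline m<p,\qquad \overline\mu<\max\{q,\,1+p/2\},
\end{equation}
and also $q>2$ if $\delta>0$. Then a maximal weak solution with $\E(U_0)<0$ has a finite life--span $T_{\max}$, and both $\|U(t)\|_\HH$ and $\|u(t)\|_p^p+\|u(t)\|_{q,\Gamma_1}^q$ have upper limit $\infty$ as $t\to T_{\max}^-$. These upper limits are shown to be limits when $N\le4$, and in higher dimensions under further restrictions which ensure uniqueness.

\subsection{Main results}
The following statement contains both theorems.

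\begin{theorem}[\bf Global nonexistence and blow--up]\label{main}
Assume \eqref{model}, \eqref{growth} and \eqref{range}, and let $U_0\in\HH$ satisfy $\E(U_0)<0$. Then \eqref{problem} has a maximal weak solution. Every maximal weak solution has $T_{\max}<\infty$ and
$$
\lim_{t\to T_{\max}^-}\|U(t)\|_\HH=\lim_{t\to T_{\max}^-}\bigl(\gamma\|u(t)\|_p^p+\delta\|u(t)\|_{q,\Gamma_1}^q\bigr)=\infty .
$$
\end{theorem}

The theorem includes the linear boundary source $\delta>0$, $q=2$, which was left open in \cite{V}. It also gives full limits in all dimensions.

The idea of the proof is the following. Testing \eqref{problem} with $u$ gives
$$
\int_0^tS=(u',u)_{H^0}\Big|_0^t+\int_0^t\!\!\int_\Omega P(\cdot,u_t)u+\int_0^t\!\!\int_{\Gamma_1}Q(\cdot,u_t)u ,
$$
where $S(t)$ is a sum of nonnegative terms. One of them is twice the energy dissipated on the whole interval $[0,t]$. Hence, if H\"older's inequality is applied in space and time together, one factor is controlled by $S(t)$ and the other by $\int_0^tS$. This is already a differential inequality for $\int_0^tS$, and under \eqref{range} it has no global solution.

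No auxiliary functional has to be built or differentiated, and no parameter has to be tuned. The argument replaces the two separate proofs in \cite[Sections 4 and 5]{V}, together with the interpolation theory and the comparison lemma used there. The uniqueness theory is not needed either.

The trace inequality we use is that of \cite{FLZ,FV}. Differential inequalities for the integral of an energy over a growing domain are familiar from estimates of Saint--Venant type \cite{toupin}, but we have not seen them used in place of \eqref{GT}. We adopt the setting of \cite{V} and use none of its results. Apart from standard facts on Sobolev spaces and compactness, we quote two results from \cite{V1}: the basic identities for the linear problem, and existence for globally Lipschitz sources.

The proof is written for the general nonlinearities considered in \cite{V}. For these, negative energy alone does not imply blow--up, so the general statements of \cite{V} need a correction. Theorem~\ref{nonexistence} provides it; see Remark~\ref{example}.

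\subsection{Organization of the paper}
Section~\ref{background} recalls the linear problem. Section~\ref{preliminaries} contains the assumptions, two identities and the trace inequality. Global nonexistence, which is the heart of the matter, is proved in Section~\ref{core}. In Section~\ref{blowup} we deduce blow--up and Theorem~\ref{main}. The Appendix concerns only local existence.

\section{Background}\label{background}

\subsection{Notation}
The letters $c$ and $C$ denote positive constants which do not depend on time and may change from line to line. We usually omit the variable $x$. Pointwise conditions on the nonlinearities are meant for a.e.\ $x$ and all real values of the other variables, with uniform constants. Both components of $u'$ are written $u_t$. For pairs of functions defined on $\Omega$ and on $\Gamma_1$ we put $\langle v,w\rangle=\int_\Omega v_1w_1+\int_{\Gamma_1}v_2w_2$ whenever the integrals exist.

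\subsection{Weak solutions of the linear problem}
Given nonnegative functions $\alpha\in L^\infty(\Omega)$, $\beta\in L^\infty(\Gamma_1)$ and $0<T<\infty$, let
$$
Z_T=L^{\overline m}\bigl((0,T)\times\Omega;\alpha\,dt\,dx\bigr)\times L^{\overline\mu}\bigl((0,T)\times\Gamma_1;\beta\,dt\,d\sigma\bigr).
$$
Through the pairing $\int_0^T\langle\cdot,\cdot\rangle$, its dual $Z_T'$ consists of the pairs $(\alpha\xi,\beta\eta)$ with $\xi\in L^{\overline m'}(\alpha\,dt\,dx)$ and $\eta\in L^{\overline\mu'}(\beta\,dt\,d\sigma)$. For $h=(h_1,h_2)\in L^1(0,T;H^0)+Z_T'$ consider
\begin{equation}\label{linear}
\begin{cases}
u_{tt}-\Delta u=h_1&\text{in $(0,T)\times\Omega$,}\\
u=0&\text{on $(0,T)\times\Gamma_0$,}\\
u_{tt}+\partial_\nu u-\Delta_\Gamma u=h_2&\text{on $(0,T)\times\Gamma_1$.}
\end{cases}
\end{equation}
A \emph{weak solution} of \eqref{linear} is a function
\begin{equation}\label{class}
u\in L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;H^0),\qquad u'\in Z_T,
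\end{equation}
such that
\begin{equation}\label{weak}
\int_0^T\bigl[\langle u',\phi'\rangle-\form(u,\phi)+\langle h,\phi\rangle\bigr]=\langle u',\phi\rangle\Big|_0^T
\end{equation}
for all $\phi\in C([0,T];H^1)\cap C^1([0,T];H^0)\cap Z_T$ with compact support in $(0,T)$. For such $\phi$ the right--hand side is zero.

\begin{lemma}[{\cite[Lemma 2.2]{V1}}]\label{lin}
If $u$ is a weak solution of \eqref{linear}, then $U\in C([0,T];\HH)$, identity \eqref{weak} holds without the condition on the support of $\phi$, and
\begin{equation}\label{linenergy}
\tfrac12\|u'\|_{H^0}^2+\tfrac12\form(u,u)\,\Big|_0^t=\int_0^t\langle h,u'\rangle,\qquad 0\le t\le T.
\end{equation}
\end{lemma}

\section{Preliminaries}\label{preliminaries}

\subsection{Main assumptions}
As in \cite{V}, the functions $P$, $Q$, $f$, $g$ are Carath\'eodory and satisfy the following conditions.
\begin{itemize}
\item[(A1)] $P(v)v\ge0$, $Q(v)v\ge0$, and
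$$
|P(v)|\le C\alpha\,(|v|^{\widetilde m-1}+|v|^{m-1}),\qquad |Q(v)|\le C\beta\,(|v|^{\widetilde\mu-1}+|v|^{\mu-1}),
$$
with $0\le\alpha\in L^\infty(\Omega)$, $0\le\beta\in L^\infty(\Gamma_1)$, $1<\widetilde m\le m$ and $1<\widetilde\mu\le\mu$.
\item[(A2)] $|f(u)|\le C(1+|u|^{p-1})$ and $|g(u)|\le C(1+|u|^{q-1})$, with $p,q\ge2$.
\item[(A3)] Condition \eqref{growth} holds. Moreover $\essinf\alpha>0$ if $p>1+r_\Omega/2$, and $\essinf\beta>0$ if $q>1+r_\Gamma/2$.
\end{itemize}

We note two consequences. First, $|P(v)|\le C|v|^{s-1}$ with $s=\widetilde m$ if $|v|\le1$ and $s=m$ otherwise. For this $s$ we get $|P(v)|^{s'}\le CP(v)v$. The same holds for $Q$, so
\begin{equation}\label{damping}
|P(v)|\le C\sum_{s\in\{\widetilde m,m\}}(P(v)v)^{1/s'},\qquad
|Q(v)|\le C\sum_{s\in\{\widetilde\mu,\mu\}}(Q(v)v)^{1/s'}.
\end{equation}
Second, \eqref{growth} and \eqref{range} imply
\begin{equation}\label{sub}
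\overline m,\,p<r_\Omega,\qquad \overline\mu,\,q<r_\Gamma .
\end{equation}
Indeed $p=(p-1)p'<(p-1)\overline m'\le r_\Omega$. In the same way $q<r_\Gamma$ if $\overline\mu<q$. Otherwise $q\le\overline\mu<1+p/2\le1+r_\Omega/2\le r_\Gamma$.

\subsection{Weak solutions}
Let $u$ satisfy \eqref{class}. By (A1), $(P(u_t),Q(u_t))\in Z_T'$. By (A2--3) and the Sobolev embedding, either $f(u)\in L^\infty(0,T;L^2(\Omega))$, or $\essinf\alpha>0$ and $f(u)\in L^\infty(0,T;L^{\overline m'}(\Omega))$. The same applies to $g$. Hence $(f(u),g(u))\in L^1(0,T;H^0)+Z_T'$, and we can state the definition used in \cite{V}.

\begin{definition}
A \emph{weak solution} of \eqref{problem} in $[0,T]$ is a weak solution of \eqref{linear} with $h=(f(u)-P(u_t),\,g(u)-Q(u_t))$ and $U(0)=U_0$. A weak solution in $[0,T)$, $T\le\infty$, is a function which is a weak solution in $[0,T']$ for all $0<T'<T$. It is \emph{global} if $T=\infty$. It is \emph{maximal} if it cannot be extended to a longer interval, and then we write $T=T_{\max}$.
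\end{definition}

With a weak solution we associate the dissipation rate
$$
D=\int_\Omega P(u_t)u_t+\int_{\Gamma_1}Q(u_t)u_t\ge0
$$
and the function
\begin{equation}\label{S}
\begin{split}
S(t)={}&-2\E(U_0)+2\|u'\|_{H^0}^2+2\int_0^tD\\
&+\int_\Omega\bigl[f(u)u-2F(u)\bigr]+\int_{\Gamma_1}\bigl[g(u)u-2G(u)\bigr].
\end{split}
\end{equation}

\begin{lemma}\label{identities}
Assume {\rm(A1--3)} and \eqref{range}, and let $u$ be a weak solution of \eqref{problem} in $[0,T)$. Then $S$ is continuous and, for $0\le t<T$,
\begin{gather}
\E(U(t))+\int_0^tD=\E(U_0),\label{energy}\\
\int_0^tS=\langle u',u\rangle\Big|_0^t+\int_0^t\!\!\int_\Omega P(u_t)u+\int_0^t\!\!\int_{\Gamma_1}Q(u_t)u.\label{virial}
\end{gather}
\end{lemma}

\begin{proof}
Continuity follows from Lemma~\ref{lin}, (A2) and \eqref{sub}. A representative of $u$ is absolutely continuous in time for a.e.\ $x$, and $f(u)u_t\in L^1((0,t)\times\Omega)$ by the remarks above. The scalar chain rule and Fubini's theorem therefore give $\int_\Omega F(u)\big|_0^t=\int_0^t\int_\Omega f(u)u_t$, and likewise for $G$. So \eqref{linenergy} becomes \eqref{energy}. By \eqref{energy},
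$$
S=\|u'\|_{H^0}^2-\form(u,u)+\int_\Omega f(u)u+\int_{\Gamma_1}g(u)u .
$$
Thus \eqref{virial} is \eqref{weak} on $[0,t]$ with $\phi=u$, which belongs to $Z_t$ by \eqref{sub}.
\end{proof}

\subsection{An elementary trace inequality}
The next estimate is essentially \cite[Lemma~2]{FV}.

\begin{lemma}\label{trace}
If $2\le\rho<r_\Omega$, then $\int_{\Gamma_1}|u|^{1+\rho/2}\le C\|u\|_\rho^{\rho/2}\|u\|_{H^1(\Omega)}$ for all $u\in H^1(\Omega)$.
\end{lemma}

\begin{proof}
The trace operator is bounded from $W^{1,1}(\Omega)$ to $L^1(\Gamma)$. For $u\in C^1(\overline\Omega)$ we apply it to $|u|^{1+\rho/2}$ and get
$$
\int_\Gamma|u|^{1+\rho/2}\le C\int_\Omega|u|^{\rho/2}(|u|+|\nabla u|)\le C\|u\|_\rho^{\rho/2}\|u\|_{H^1(\Omega)} .
$$
The general case follows by density and Fatou's lemma.
\end{proof}

\section{Global nonexistence}\label{core}

Fix constants $\gamma_1,\delta_1\ge0$ and put
$$
F_*(u)=f(u)u-2F(u)+\gamma_1,\qquad G_*(u)=g(u)u-2G(u)+\delta_1 .
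$$
For the model \eqref{model} we take $\gamma_1=\delta_1=0$, so that $F_*=(p-2)F$ and $G_*=(q-2)G$. We consider the following conditions on the sources:
\begin{itemize}
\item[(F1)] $F_*(u)\ge c|u|^p$;
\item[(G1)] $G_*(u)\ge c|u|^q$;
\item[(G2$'$)] $G_*(u)\ge0$ and $G(u)\le C(1+u^2+G_*(u))$.
\end{itemize}
The first two are those of \cite{V}. The third holds, with $\delta_1=0$, under assumption (G2) of \cite{V}, which asks that $g(u)u\ge\overline q\,G(u)\ge0$ for some $\overline q>2$. It also holds, with $\delta_1=0$, for $g(u)=\delta u$.

\begin{theorem}[\bf Global nonexistence]\label{nonexistence}
Assume {\rm(A1--3)}, {\rm(F1)}, $\overline m<p$, and one of the following:
\begin{itemize}
\item[(i)] {\rm(G1)} holds and $\overline\mu<r:=q$;
\item[(ii)] {\rm(G2$'$)} holds and $\overline\mu<r:=1+p/2$.
\end{itemize}
If $U_0\in\HH$ and
\begin{equation}\label{level}
2\E(U_0)<-\gamma_1|\Omega|-\delta_1\sigma(\Gamma_1),
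\end{equation}
then \eqref{problem} has no global weak solution.
\end{theorem}

\begin{proof}
Suppose that $u$ is a global weak solution.

\smallskip\noindent\emph{Step 1: what $S$ controls.}
By \eqref{S} and \eqref{level} there is a constant $c_0>0$ such that
$$
S(t)=c_0+2\|u'\|_{H^0}^2+2\int_0^tD+\int_\Omega F_*(u)+\int_{\Gamma_1}G_*(u),
$$
and all terms are nonnegative. We claim that
\begin{equation}\label{control}
1+\|u'\|_{H^0}^2+\int_0^tD+\|u\|_p^p+\|u\|_{r,\Gamma_1}^r\le CS(t).
\end{equation}
Only the last term, in case (ii), needs an argument. We use $\E(U(t))<0$, then (A2) and (G2$'$), and then Lemma~\ref{trace} with $\rho=2$:
\begin{align*}
\|u\|_{H^1}^2&\le\|u\|_2^2+2\int_\Omega F(u)+2\int_{\Gamma_1}G(u)\\
&\le C\bigl(S+\|u\|_{2,\Gamma_1}^2\bigr)\le C\bigl(S+S^{1/2}\|u\|_{H^1}\bigr).
\end{align*}
Hence $\|u\|_{H^1}\le CS^{1/2}$, and Lemma~\ref{trace} with $\rho=p$ gives $\|u\|_{r,\Gamma_1}^r\le CS$.

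\smallskip\noindent\emph{Step 2: averaging in time.}
For $t\ge1$ put
$$
A=\frac1t\int_0^tS\ \ge c_0,\qquad B=\frac{S(t)}t .
$$
We divide \eqref{virial} by $t$ and estimate its right--hand side by \eqref{control}. Since $p,r>2$, the number $\theta=\frac12+\max\{\frac1p,\frac1r\}$ lies in $(\frac12,1)$, and
$$
\frac1t\,\langle u',u\rangle\Big|_0^t\le\frac Ct\Bigl[1+S^{1/2}\bigl(S^{1/p}+S^{1/r}\bigr)\Bigr]\le\frac{CS^\theta}t\le CB^\theta .
$$
For $s\in\{\widetilde m,m\}$ we have $s<p$. The measure $t^{-1}d\tau\,dx$ on $(0,t)\times\Omega$ has total mass $|\Omega|$, so H\"older's inequality gives
$$
\frac1t\int_0^t\!\!\int_\Omega(P(u_t)u_t)^{1/s'}|u|
\le C\Bigl(\frac1t\int_0^tD\Bigr)^{1/s'}\Bigl(\frac1t\int_0^t\|u\|_p^p\Bigr)^{1/p}
\le CB^{1/s'}A^{1/p}.
$$
The same estimate holds on $\Gamma_1$ for $s\in\{\widetilde\mu,\mu\}$, with $Q$ and $r$ in place of $P$ and $p$. By \eqref{virial} and \eqref{damping} we obtain
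\begin{equation}\label{key}
A\le C\Bigl(B^\theta+\sum_{s\in\{\widetilde m,m\}}A^{1/p}B^{1/s'}+\sum_{s\in\{\widetilde\mu,\mu\}}A^{1/r}B^{1/s'}\Bigr).
\end{equation}

\smallskip\noindent\emph{Step 3: the contradiction.}
At each $t\ge1$ the largest term on the right of \eqref{key} is at least $cA$. So $B\ge cA^\lambda$, where $\lambda$ is one of the numbers
$$
1/\theta,\qquad \widetilde m'/p',\qquad m'/p',\qquad \widetilde\mu'/r',\qquad \mu'/r' .
$$
They all exceed $1$, because $\theta<1$, $m<p$ and $\mu<r$. The first is less than $2$. Let $l\in(1,2)$ be the smallest of them. Since $A\ge c_0$, we have $B\ge cA^l$ for all $t\ge1$. For $\Phi(t)=\int_0^tS$ this reads
$$
\Phi'(t)\,\Phi(t)^{-l}\ge c\,t^{1-l},\qquad t\ge1 .
$$
The integral over $[1,\infty)$ of the left--hand side is at most $\Phi(1)^{1-l}/(l-1)$, while that of the right--hand side is infinite. This is a contradiction.
\end{proof}

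\begin{remark}\label{example}
The general results \cite[Theorems 4.1, 5.1, 6.3 and 6.4]{V} are stated with $\E(U_0)<0$ in place of \eqref{level}. The two conditions agree when $\gamma_1=\delta_1=0$, and in particular for \eqref{model}. In general $\E(U_0)<0$ is not sufficient. Take $N=2$, $\Gamma_0=\emptyset$, $P(v)=Q(v)=v$, $p=q=4$ and
$$
f(u)=g(u)=u^3-3u+2 .
$$
The function $f(u)u-2F(u)=\frac12u^4-2u$ has minimum $-\frac32$, so (F1) and (G1) hold for any $\gamma_1,\delta_1>\frac32$. The other hypotheses on the nonlinearities, including (A4--5) below, hold as well. But $f(1)=0$ and $F(1)=\frac34$. Hence $u\equiv1$ is a global solution, with
$$
2\E(U_0)=-\tfrac32|\Omega|-\tfrac32\sigma(\Gamma_1)<0 .
$$
Taking $g=0$ instead gives an example under (G2) of \cite{V}, with $\delta_1=0$ and $2\E(U_0)=-\frac32|\Omega|$. These examples also show that the right--hand side of \eqref{level} cannot be multiplied by any factor less than $1$.
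\end{remark}

\section{Blow--up and proof of Theorem~\ref{main}}\label{blowup}

\subsection{Local theory}
To continue solutions we add, as in \cite{V}, two assumptions.
\begin{itemize}
\item[(A4)] $P$ and $Q$ are nondecreasing in $v$, $P(v)v\ge c\alpha|v|^m$ and $Q(v)v\ge c\beta|v|^\mu$.
\item[(A5)] $|f(u)-f(v)|\le C|u-v|(1+|u|^{p-2}+|v|^{p-2})$, and the same holds for $g$ with $q$ in place of $p$.
\end{itemize}

\begin{theorem}[\bf Local existence]\label{existence}
Assume {\rm(A1--5)} and \eqref{range}. For every $U_0\in\HH$ there is $T>0$ such that \eqref{problem} has a weak solution in $[0,T]$.
\end{theorem}

In \cite[Theorem~6.1]{V} this fact is quoted from \cite{V2}. However, \cite[Theorem~1.1]{V2} carries an extra hypothesis in the borderline cases $p=1+r_\Omega/m'$, $m>2$, and $q=1+r_\Gamma/\mu'$, $\mu>2$. We therefore give in the Appendix a proof which covers these cases too.

The next estimate is of the kind commonly used to bound life--spans from below; see for instance the introduction of \cite{kaabi}. Here it takes the place of uniqueness.

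\begin{lemma}\label{apriori}
Assume {\rm(A1--4)} and put $k=\max\{p,q\}$. For every weak solution of \eqref{problem} the function $y=1+\|U\|_\HH^2$ is locally absolutely continuous and satisfies $y'+D\le Cy^{k+1}$ a.e. The constant depends on $f$ and $g$ only through the bounds in {\rm(A2)}.
\end{lemma}

\begin{proof}
By \eqref{linenergy}, $y$ is locally absolutely continuous and
$$
\tfrac12y'+D=\int_\Omega uu_t+\int_\Omega f(u)u_t+\int_{\Gamma_1}g(u)u_t .
$$
The first integral is at most $y$. If $p\le1+r_\Omega/2$, the second is at most $\|f(u)\|_2\|u_t\|_2\le Cy^{p/2}$. Otherwise (A3) gives $m>2$, $\essinf\alpha>0$ and $(p-1)m'\le r_\Omega$. By (A4) the second integral is then at most
$$
\|f(u)\|_{m'}\|u_t\|_m\le Cy^{(p-1)/2}D^{1/m}\le\tfrac14D+Cy^{p-1}.
$$
The third integral is estimated in the same way.
\end{proof}

\subsection{Blow--up and proof of the main result}
We write $G^+=\max\{G,0\}$.

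\begin{theorem}[\bf Blow--up]\label{general}
Under the hypotheses of Theorem~\ref{nonexistence}, assume also {\rm(A4--5)}. Then every maximal weak solution of \eqref{problem} has $T_{\max}<\infty$ and
$$
\lim_{t\to T_{\max}^-}\|U(t)\|_\HH=\lim_{t\to T_{\max}^-}\Bigl(\|u(t)\|_p^p+\int_{\Gamma_1}G^+(u(t))\Bigr)=\infty .
$$
\end{theorem}

\begin{proof}
By Theorem~\ref{nonexistence}, $T:=T_{\max}$ is finite. By Lemma~\ref{apriori} the bounded function $y^{-k}+Ckt$ is nondecreasing on $[0,T)$. Hence $y$ has a limit in $[1,\infty]$ as $t\to T^-$.

Suppose that the limit is finite. Then $U$ is bounded in $\HH$. So $D\in L^1(0,T)$ by \eqref{energy}, and $u'\in Z_T$ by (A4) and the bound on $\|u'\|_{H^0}$. Thus $u$ is a weak solution in the closed interval $[0,T]$, and $U\in C([0,T];\HH)$ by Lemma~\ref{lin}. Continue $u$ by a solution with data $U(T)$, given by Theorem~\ref{existence}. When we add the identities \eqref{weak} on the two intervals, the terms at time $T$ cancel. So the continuation is a weak solution, which contradicts maximality.

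This proves the first limit. The second follows because $\E(U(t))<0$ and (A2) give
\[
\|U\|_\HH^2\le\|u\|_2^2+2\int_\Omega F(u)+2\int_{\Gamma_1}G(u)\le C\Bigl(1+\|u\|_p^p+\int_{\Gamma_1}G^+(u)\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The nonlinearities \eqref{model} satisfy (A1--2) and (A4--5). They satisfy (A3) by \eqref{growth} and the convention on absent terms. A maximal weak solution exists by Theorem~\ref{existence} and Zorn's lemma.

Take $\gamma_1=\delta_1=0$, so that \eqref{level} reads $\E(U_0)<0$. Since $\gamma>0$ and $p>2$, (F1) holds. If $\overline\mu<q$, then $q>2$ and so $\delta>0$, and we are in case (i) of Theorem~\ref{nonexistence}. Otherwise $\overline\mu<1+p/2$ by \eqref{range}. We are then in case (ii), because $G_*=(q-2)G\ge0$, and $G=\delta u^2/2$ when $q=2$. Theorem~\ref{general}, with $G^+=\delta|u|^q/q$, gives the conclusion.
\end{proof}

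\appendix

\section{Proof of Theorem~\ref{existence}}

We use truncation, compactness and monotonicity, in the spirit of \cite{STV,V2}. We start from the following case of the existence theory in \cite{V1}: if (A1) and (A4) hold, and the sources are bounded and globally Lipschitz in $u$ uniformly in $x$, then \eqref{problem} has a global weak solution for every $U_0\in\HH$.

Let $f_n(x,u)=f(x,\max\{-n,\min\{u,n\}\})$, and define $g_n$ likewise. By (A2) and (A5) the quoted result applies to these sources. Let $u^n$ be the corresponding solution with data $U_0$, and let $\E_n$ be the corresponding energy functional. The functions $f_n$ and $g_n$ satisfy (A2) uniformly in $n$. By Lemma~\ref{apriori} and (A4) there is therefore $T>0$ such that $U^n$ is bounded in $L^\infty(0,T;\HH)$ and $(u^n)'$ is bounded in $Z_T$.

By (A1) and (A4) the map $\mathcal Bv=(P(v_1),Q(v_2))$ is bounded, continuous and monotone from $Z_T$ to $Z_T'$. By \eqref{sub} the embedding of $H^1$ in $L^p(\Omega)\times L^q(\Gamma_1)$ is compact. Using the Aubin--Lions--Simon lemma \cite[Corollary~4]{simon}, we pass to a subsequence such that
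\begin{gather*}
U^n\overset{*}{\rightharpoonup}U\ \text{ in }L^\infty(0,T;\HH),\qquad
u^n\to u\ \text{ in }C([0,T];L^p(\Omega)\times L^q(\Gamma_1)),\\
(u^n)'\rightharpoonup u'\ \text{ in }Z_T,\qquad \mathcal B(u^n)'\rightharpoonup\chi\ \text{ in }Z_T' .
\end{gather*}
By (A2) and Vitali's theorem, $f_n(u^n)\to f(u)$ in $L^{p'}((0,T)\times\Omega)$ and $g_n(u^n)\to g(u)$ in $L^{q'}((0,T)\times\Gamma_1)$. For the same reason the source terms in $\E_n(U^n(t))$ converge to those in $\E(U(t))$ for each $t$.

Hence $u$ is a weak solution of \eqref{linear} with $h=(f(u),g(u))-\chi$, and Lemma~\ref{lin} applies to it. Compare \eqref{weak} for $u^n$ and for $u$, with $\phi=(T-t)w$ and then $\phi=tw$, where $w\in H^1$. Since $H^1$ is dense in $H^0$, we get $u'(0)=u_1$ and $(u^n)'(T)\rightharpoonup u'(T)$ in $H^0$. Therefore $U(0)=U_0$ and $U^n(T)\rightharpoonup U(T)$ in $\HH$.

We now apply \eqref{linenergy}, with the chain rule from the proof of Lemma~\ref{identities}, to both $u^n$ and $u$. The quadratic part of the energy is weakly lower semicontinuous, so
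\begin{align*}
\limsup_n\int_0^T\langle\mathcal B(u^n)',(u^n)'\rangle
&=\limsup_n\bigl[\E_n(U_0)-\E_n(U^n(T))\bigr]\\
&\le\E(U_0)-\E(U(T))=\int_0^T\langle\chi,u'\rangle .
\end{align*}
By monotonicity it follows that $\int_0^T\langle\chi-\mathcal Bv,u'-v\rangle\ge0$ for all $v\in Z_T$. Taking $v=u'\pm\varepsilon z$ with $z\in Z_T$, dividing by $\varepsilon$ and letting $\varepsilon\to0^+$ (Minty's argument), we get $\chi=\mathcal Bu'$. So $u$ is a weak solution of \eqref{problem} in $[0,T]$. \qed

\end{document}
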